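\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Generic links of determinantal varieties]{Log canonical thresholds of generic links of determinantal varieties: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Miller, and Niu proved that passing from a generic determinantal variety to its generic link does not change the log canonical threshold. We give a short proof for minors of every size, using only linear algebra and calculus. The main point is that the generic link contains many lines, which are found as the roots of a determinant in one variable.
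\end{abstract}

\maketitle

\section{Introduction}

The log canonical threshold is one way to compare the singularities of two linked varieties. Let $X$ be a variety in a complex affine space $A$, and let $Y$ be its generic link, which lies in a larger affine space $A'$. Niu \cite[Prop.\ 3.7]{Niu14} proved that
\begin{equation}\label{eqNiu}
\lct(A,X) \le \lct(A',Y);
\end{equation}
a proof by reduction to positive characteristic was later given by Li \cite{Li22}. The two sides can differ, already for hypersurfaces. Kim, Miller, and Niu showed that they agree for generic determinantal varieties, whose thresholds were known from \cite{Joh03} and \cite{Doc13}.

\begin{theorem}[{\cite[Thm.\ 1]{KMN}}]\label{mainthm}
Let $1\le r\le n\le m$. Let $X\subset A$ be defined by the $r\times r$ minors of an $m\times n$ matrix of indeterminates, and let $Y\subset A'$ be a generic link of $X$. Then
\[
\lct(A',Y)=\lct(A,X)=\min_{0\le k\le r-1}\frac{(m-k)(n-k)}{r-k}.
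\]
\end{theorem}

The proof in \cite{KMN} follows $Y$ through the successive blow-ups of a log resolution of $(A,X)$, and shows that on each chart its transform is again a generic link. The order of that link is then obtained from the duality theory of linkage, together with the generating degree of the canonical module of a determinantal ring \cite{BH92}. For maximal minors, Pandey \cite{Pan24} found a simpler proof using initial terms. His criterion forces the threshold to equal the codimension, so it does not cover the remaining cases, where the threshold is smaller and the difficulty of the theorem lies.

We keep from \cite{KMN} the plan of bounding the order of $Y$ along the loci of matrices of fixed rank, but we obtain the bound directly from the definition of the link. Through a matrix of rank $r-2$ we exhibit enough lines in $Y$ to show that the equations of $Y$ vanish there to order two. The bounds at all lower ranks follow by differentiation. No blow-ups, canonical modules, or theorems of linkage theory are needed. We also include short proofs of \eqref{eqNiu} in our setting and of the formula for $\lct(A,X)$. Thus the only result that we quote is the standard description of the threshold by integrability.

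\section{Preliminaries}

We work over $\CC$ and fix $1\le r\le n\le m$. Let $M=(x_{ij})$ be an $m\times n$ matrix of indeterminates, and identify $A=\Spec\CC[M]$ with $\CC^m\otimes\CC^n$. The matrices of rank exactly $k$ form a smooth locally closed subvariety $Z_k\subset A$ of codimension $(m-k)(n-k)$. The ideal $I_X=I_r(M)$ of $r\times r$ minors defines the variety $X$ of matrices of rank less than $r$, of codimension
\[
c=(m-r+1)(n-r+1).
\]
We write $\theta=\theta(m,n,r)$ for the minimum in Theorem~\ref{mainthm}. Its term with $k=r-1$ equals $c$.

\subsection{Generic linkage}
Let $\Delta=(\Delta_1,\dots,\Delta_\mu)$ be the column vector of $r\times r$ minors. We regard it as a map from $A$ to $W=\bigwedge^r\CC^m\otimes\bigwedge^r\CC^n=\CC^\mu$. Multiplicativity of the determinant gives
\begin{equation}\label{eqWedge}
\Delta(a_1\otimes b_1+\dots+a_r\otimes b_r)=(a_1\wedge\dots\wedge a_r)\otimes(b_1\wedge\dots\wedge b_r).
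\end{equation}
Let $H=\Hom(W,\CC^c)$ be the space of $c\times\mu$ matrices $T=(t_{j\ell})$, and put $A'=A\times H$, with coordinate ring $S$. Let $I_V\subset S$ be generated by the $c$ entries of $T\Delta(x)$. The \emph{generic link} $Y\subset A'$ is defined by $I_Y=I_V:I_XS$. In other words, $g\in S$ belongs to $I_Y$ if and only if
\begin{equation}\label{eqLink}
g(x,T)\,\Delta(x)=Q(x,T)\,T\Delta(x)
\end{equation}
for some $\mu\times c$ matrix $Q$ with entries in $S$.

\begin{remark}[{cf.\ \cite[Prop.\ 2.4]{HU85}}]\label{rmkGenerators}
Any other generating sequence of $I_X$ may be used in place of the minors, and it gives the same threshold. Indeed, appending $\sum a_\ell g_\ell$ to a generating sequence $g_1,\dots,g_\nu$ changes the generators of $I_V$ from $\sum_\ell t_{j\ell}g_\ell$ to $\sum_\ell(t_{j\ell}+a_\ell t_{j,\nu+1})g_\ell$. After a change of coordinates over $A$, the new link is therefore the product of the old one with $\CC^c$. Any two sequences can be compared with their union in this way.
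\end{remark}

\subsection{Log canonical threshold}
If a subscheme $\Gamma\subset\CC^N$ is defined by a vector of polynomials $f=(f_1,\dots,f_\nu)$, then
\[
\lct(\CC^N,\Gamma)=\sup\{\lambda>0 : |f|^{-2\lambda}\text{ is locally integrable on }\CC^N\},
\]
where $|\cdot|$ is the Hermitian norm; see \cite[Sec.\ 1]{Mus12}. Integrability near a point depends only on the ideal generated by the $f_i$ there, and it persists when this ideal is enlarged. Recall also that $|z|^{-2\lambda}$ is integrable near $0\in\CC^d$ if and only if $\lambda<d$.

A polynomial \emph{vanishes to order at least $q$} at a point if all its partial derivatives of order less than $q$ vanish there. The following bound is well known.

\begin{lemma}\label{lemUpper}
If the equations of $\Gamma$ vanish to order at least $q\ge1$ at every point of a nonempty smooth locally closed subvariety $Z$ of codimension $d$, then $\lct(\CC^N,\Gamma)\le d/q$.
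\end{lemma}

\begin{proof}
Choose local coordinates $(z,z')\in\CC^d\times\CC^{N-d}$ with $Z=\{z=0\}$. Taylor's formula gives $|f|\le C|z|^q$ locally, so $|f|^{-2\lambda}$ is not locally integrable when $\lambda q\ge d$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Prop.\ 3.7]{Niu14}}]\label{lemNiu}
One has $\lct(A,X)\le\lct(A',Y)\le c$.
\end{lemma}

\begin{proof}
The ideal $I_X$ vanishes on $Z_{r-1}$. By \eqref{eqLink}, the ideal $I_Y$ vanishes on the vector bundle $\{(x,T): x\notin X,\ T\Delta(x)=0\}$ over $A\setminus X$. Both loci are smooth of codimension $c$, so both thresholds are at most $c$ by Lemma~\ref{lemUpper}.

Now let $0<\lambda<\lct(A,X)$, and let $B\subset H$ be any ball centered at $0$. Right multiplication by a unitary matrix preserves $B$ and its measure. Hence, for $0\ne w\in W$,
\[
\int_B|Tw|^{-2\lambda}\,dT=|w|^{-2\lambda}\int_B|T_1|^{-2\lambda}\,dT,
\]
where $T_1\in\CC^c$ is the first column of $T$. The last integral is finite because $\lambda<c$. Taking $w=\Delta(x)$ and integrating in $x$, we see that $|T\Delta(x)|^{-2\lambda}$ is locally integrable on $A'$. Since $I_V\subset I_Y$, we get $\lambda\le\lct(A',Y)$.
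\end{proof}

\subsection{The threshold of a generic determinantal variety}
We need one half of the formula of \cite{Joh03,Doc13}. The argument is the usual induction on the size of the minors, written in terms of integrals.

\begin{lemma}\label{lemDet}
One has $\theta\le\lct(A,X)$.
\end{lemma}

\begin{proof}
We show by induction on $r$ that $|\Delta|^{-2\lambda}$ is locally integrable for $0<\lambda<\theta(m,n,r)$. First consider a neighborhood of a nonzero matrix, say one with $x_{11}\neq0$. If $r=1$, the function is continuous there. If $r>1$, row and column operations give $I_r(M)=I_{r-1}(M')$, where $M'=(x_{ij}-x_{i1}x_{1j}/x_{11})_{i,j\ge2}$. The entries of $M'$ are part of a coordinate system, and $\theta(m,n,r)\le\theta(m-1,n-1,r-1)$, so the induction hypothesis applies.

It follows that the integral over the shell $\{1/2\le|x|\le1\}$ is finite. Scaling this shell by $2^{-j}$ multiplies the integral by $2^{-2j(mn-\lambda r)}$. These factors are summable over $j\ge0$ because $\lambda<mn/r$, which gives integrability near the origin.
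\end{proof}

\subsection{Outline of the proof of Theorem~\ref{mainthm}}
So far we have
\begin{equation}\label{eqChain}
\theta\le\lct(A,X)\le\lct(A',Y)\le c.
\end{equation}
It remains to prove $\lct(A',Y)\le\theta$ when $\theta<c$. By Lemma~\ref{lemUpper}, it is enough that $I_Y$ vanish to order at least $r-k$ along $Z_k\times H$ for $k\le r-2$. This is the subject of the next section.

\section{Lines in the generic link and orders of vanishing}

We begin with a way to recognize points of $Y$ lying over $X$. It is a pointwise form of the familiar fact that a variety meets its link where the linking equations fail to generate its conormal space.

\begin{lemma}\label{lemPoint}
Let $x\in X$ and $T\in H$. If $Tw=0$ for some nonzero $w$ in the image of the differential $d\Delta_x\colon A\to W$, then $g(x,T)=0$ for all $g\in I_Y$.
\end{lemma}

\begin{proof}
Write $w=d\Delta_x(z)$, and differentiate \eqref{eqLink} at $x$ in the direction $z$, keeping $T$ fixed. Since $\Delta(x)=0$, the result is $g(x,T)\,w=Q(x,T)\,Tw=0$.
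\end{proof}

\begin{prop}\label{propOrder}
Suppose that $r\ge2$ and that $e:=(m-r)(n-r+1)\ge2$. Let $g\in I_Y$ and $0\le k\le r-2$. Then for every $T\in H$, the polynomial $h=g(-,T)$ on $A$ vanishes to order at least $r-k$ at every matrix of rank at most $k$.
\end{prop}

\begin{proof}
First we treat $k=r-2$. Choose any bases $u_1,\dots,u_m$ of $\CC^m$ and $v_1,\dots,v_n$ of $\CC^n$, and set
\[
p=\sum_{\ell=1}^{r-2}u_\ell\otimes v_\ell,\qquad y_s=(u_{r-1}+su_r)\otimes v_{r-1}\quad(s\in\CC).
\]
The lines $p+\CC y_s$ lie in $X$. We will show that, for general $T$, the polynomial $h$ vanishes on at least two of them.

Put $u=u_1\wedge\dots\wedge u_{r-2}$ (so $u=1$ if $r=2$) and $v=v_1\wedge\dots\wedge v_{r-1}$. For each of the $c$ pairs $(i,j)$ with $r\le i\le m$ and $r\le j\le n$, define
\[
w_{ij}=(u\wedge u_{r-1}\wedge u_i)\otimes(v\wedge v_j),\qquad
w'_{ij}=(u\wedge u_r\wedge u_i)\otimes(v\wedge v_j).
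\]
By \eqref{eqWedge}, for all $\alpha,\varepsilon\in\CC$,
\[
\Delta(p+\alpha y_s+\varepsilon\,u_i\otimes v_j)=\varepsilon\alpha\,(w_{ij}+sw'_{ij}).
\]
Thus the vectors $w_{ij}+sw'_{ij}$ lie in the image of $d\Delta_{p+\alpha y_s}$ whenever $\alpha\ne0$.

We have $w'_{rj}=0$. The other $e$ vectors $w'_{ij}$ and the $c$ vectors $w_{ij}$ are pairwise distinct members of the basis of $W$ induced by our two bases. So $T$ can be prescribed freely on these $e+c$ vectors, and the $c$ vectors $w_{ij}+sw'_{ij}$ are linearly independent for every $s$.

Let $D_T(s)$ be the determinant of the $c\times c$ matrix with columns $Tw_{ij}+sTw'_{ij}$. It has degree at most $e$ in $s$. For a suitable $T$ the matrix is diagonal and
\[
D_T(s)=(1+s)(1+2s)\cdots(1+es).
\]
Hence $D_T$ has degree $e$ and $e$ distinct roots for all $T$ in a nonempty Zariski open subset of $H$. Fix such a $T$, and let $s$ be a root. Then $T$ annihilates a nonzero vector in the span of the $w_{ij}+sw'_{ij}$. Lemma~\ref{lemPoint} gives $h(p+\alpha y_s)=0$ for all $\alpha\neq0$, and therefore $h(p)=0$ and $dh_p(y_s)=0$. Now $dh_p(y_s)$ has degree at most one in $s$ and vanishes at $e\ge2$ values of $s$, so it also vanishes at $s=0$. We have shown that
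\begin{equation}\label{eqDouble}
h(p)=0\qquad\text{and}\qquad dh_p(u_{r-1}\otimes v_{r-1})=0.
\end{equation}

The equations \eqref{eqDouble} are polynomial in $T$, so they hold for every $T$. They are also polynomial in $u_1,\dots,u_{r-1},v_1,\dots,v_{r-1}$, and the bases were arbitrary, so they hold for all choices of these vectors, independent or not. Then $p$ is an arbitrary matrix of rank at most $r-2$, while the tensors $u_{r-1}\otimes v_{r-1}$ span $A$. Thus $h(p)=0$ and $dh_p=0$, which settles the case $k=r-2$.

We finish by descending induction, using an observation that is standard in the study of secant varieties. Assume the assertion for some $k\ge1$, and let $h'$ be a partial derivative of $h$ of order less than $r-k$. Then $h'$ vanishes on all matrices of rank at most $k$. If $p$ has rank at most $k-1$, then changing a single entry of $p$ leaves the rank at most $k$. So $h'$ and all $\partial h'/\partial x_{ij}$ vanish at $p$. Hence $h$ vanishes to order at least $r-k+1$ at $p$, which is the assertion for $k-1$.
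\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Remark~\ref{rmkGenerators}, we may form $Y$ using the minors. If $r=1$, then $\theta=mn=c$. If $r=n$, then $\theta=\min_{0\le k\le r-1}(m-k)=c$. In both cases \eqref{eqChain} proves the theorem.

Otherwise $2\le r<n\le m$, so $(m-r)(n-r+1)\ge2$ and Proposition~\ref{propOrder} applies. Let $g\in I_Y$ and $0\le k\le r-2$. The partial derivatives of $g$ in the variables $x_{ij}$ of order less than $r-k$ vanish identically on $Z_k\times H$, and this remains true after differentiating them in the entries of $T$. So $g$ vanishes to order at least $r-k$ at every point of $Z_k\times H$. Lemma~\ref{lemUpper} gives
\[
\lct(A',Y)\le\frac{(m-k)(n-k)}{r-k}.
\]
For $k=r-1$, this inequality is the last one in \eqref{eqChain}. Therefore $\lct(A',Y)\le\theta$, and \eqref{eqChain} yields $\lct(A',Y)=\lct(A,X)=\theta$.
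\end{proof}

\begin{remark}
The integer $e$ also occurs in \cite[Prop.\ 2.9]{KMN}, where the canonical module shows that $I_Y/I_V$ is generated in degree $e(r-1)$ in the variables $x_{ij}$. Here it is the number of lines found in a pencil, and we use only that there are two. One line would not suffice. For $(m,n,r)=(3,2,2)$ one has $e=1$, and $I_Y$ contains nonzero elements that are linear in the $x_{ij}$ \cite[Rmk.\ 4.4]{KMN}, so the conclusion of Proposition~\ref{propOrder} fails.
\end{remark}

\end{document}
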